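\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{prob}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\PA{\mathsf{PA}}
\def\TA{\mathsf{TA}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\K{\mathcal{K}}
\def\X{\mathfrak{X}}
\def\pend{\prec_{\mathrm{end}}}
\def\rs{{\upharpoonright}}
\def\cat{{}^\frown}
\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\scl}{Scl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Cod}{Cod}
\DeclareMathOperator{\wd}{wd}

\begin{document}

\title{Generic Sets and Nonconservative Enayat Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable, non-prime model of $\PA$ is Enayat if all its expansions by undefinable classes are pointwise definable. Abdul-Quader proved that such a model is Enayat if it has no proper cofinal submodel and is conservative over all its elementary cuts, and asked whether conservativity is necessary. We show that it is not, and determine exactly which families of sets an Enayat model can code over a given elementary cut. In particular, a countable model is an elementary submodel of an Enayat model if and only if it codes no generic set over any of its proper elementary cuts. We then show that, for every completion of $\PA$, the class of Enayat models is complete coanalytic, so that no sentence of $L_{\omega_1\omega}$ classifies them. Finally, we construct an Enayat model of true arithmetic whose substructure lattice is $\mathbf N_5\oplus\mathbf 2$.
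\end{abstract}

\maketitle

\section{Introduction}

A subset $X$ of a model $\M\models\PA$ is a \emph{class} if each set $\{x\in X:x<a\}$ is definable in $\M$ with parameters. By a theorem of Simpson \cite{simpson}, every countable model has a class $X$, indeed an inductive one, for which $(\M,X)$ is pointwise definable. Enayat \cite{enayat} found non-prime models in which every undefinable class has this effect. Abdul-Quader \cite{aq} named these models and began their classification.

\begin{defn}
A countable, non-prime $\M\models\PA$ is \emph{Enayat} if $(\M,X)$ is pointwise definable whenever $X$ is an undefinable class of $\M$.
\end{defn}

All submodels and extensions in this paper are elementary, and Skolem terms have no parameters. We write $\Def(\M)$ for the family of sets definable with parameters, and $\scl(a)$ for the submodel generated by $a$. If $\K\pend\M$, then $\K$ is a proper \emph{elementary cut} of $\M$, and $\Cod(\M/\K)=\{X\cap K:X\in\Def(\M)\}$ is the family of \emph{coded} sets. The extension is \emph{conservative} if $\Cod(\M/\K)=\Def(\K)$, \emph{minimal} if no model lies strictly between $\K$ and $\M$, and \emph{superminimal} if $\M=\scl(a)$ for every $a\in M\setminus K$. The lattice of submodels of $\M$ is $\Lt(\M)$, and $L\oplus\mathbf 2$ is the lattice $L$ with a new top element. Our reference for background is \cite{ks}.

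An Enayat model has no proper cofinal submodel \cite[Lemma 2.1]{aq}. Conversely, a countable non-prime model without proper cofinal submodels is Enayat if it is conservative over each of its elementary cuts \cite[Theorem 3.2]{aq}. Problem 1 of \cite{aq} asks whether an Enayat model can fail to be conservative over one of its cuts. A negative answer would have completed the classification. As far as we know, the problem has remained open.

The finite substructure lattices of Enayat models are now known for every completion of $\PA$ other than true arithmetic, $\TA$. By \cite[Corollary 2.2]{aq} and the recent solution of the finite lattice problem \cite{aqlat}, they are exactly the finite lattices $L\oplus\mathbf 2$. For $\TA$, the case $\mathbf N_5\oplus\mathbf 2$, where $\mathbf N_5$ is the pentagon, is left open in \cite{aq}.

Section \ref{generic} isolates an obstruction: an Enayat model codes no generic set over a proper elementary cut. Section \ref{coded} weakens the conservativity hypothesis of \cite[Theorem 3.2]{aq} and proves our first main result, Theorem \ref{main}, which says that generic sets are the only restriction on what an Enayat model can code over a given cut. This yields exact descriptions of the submodels of Enayat models and of the standard systems of Enayat models of $\TA$. Our second main result, Theorem \ref{complete} in Section \ref{complexity}, answers Problem 1 of \cite{aq} positively for every completion of $\PA$. It also shows that the Enayat models admit no Borel classification, even among minimal extensions of a fixed prime model. Section \ref{pentagon} settles the case of the pentagon, and Section \ref{opens} lists two remaining problems.

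\section{Generic Sets Coded Over Elementary Cuts}\label{generic}

We regard every element $p$ of a model as a binary \emph{string}, of length $|p|=\lfloor\log_2(p+1)\rfloor$, and we identify sets with their characteristic functions. Thus the initial segments $X\rs n$ of a class are strings. If $\K\pend\M$, then a string lies in $K$ just when its length does, and $\Cod(\M/\K)$ consists of the restrictions $p\rs K$ of strings of length above $K$. We write $\subseteq$ for the initial segment relation.

A string or class \emph{meets} a set $D$ if one of its initial segments is in $D$. The set $D$ is \emph{dense} if every string has an extension in $D$. A class is \emph{generic} if it meets every dense set that is definable with parameters. Generic classes are undefinable, since the strings disagreeing with a given set are dense.

\begin{defn}
A string or class is \emph{$\emptyset$-generic} if it meets every $0$-definable dense set. A model is \emph{generic-free} if none of its strings is $\emptyset$-generic.
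\end{defn}

To be generic-free is to omit a single type. The notion is an arithmetic analogue of Baumgartner's nowhere dense ultrafilters \cite{baum}, whose connection with Cohen reals is the subject of \cite{bs}.

\begin{lem}\label{free}
The following are equivalent for $\M\models\PA$.
\begin{enumerate}
\item $\M$ is generic-free.
\item No member of $\Def(\M)$ is $\emptyset$-generic.
\item There is no $\K\pend\M$ such that $\Cod(\M/\K)$ contains a generic class of $\K$.
\end{enumerate}
\end{lem}

\begin{proof}
For (2)$\Rightarrow$(1), pad a string with zeros. For (1)$\Rightarrow$(3), note that if $p\rs K$ is generic in $\K$, then $p$ is $\emptyset$-generic.

For (3)$\Rightarrow$(2), suppose $X\in\Def(\M)$ is $\emptyset$-generic. For each $0$-definable dense $D$, let $n_D$ be least such that $X\rs n_D\in D$. Let $K$ be the initial segment generated by all the $n_D$.

Fix such a $D$, a unary Skolem term $h$ and a formula $\varphi(\sigma,y)$. Let $D'$ consist of the strings $\sigma$ that meet $D$, first at length $n$ say, and satisfy two further conditions: $|\sigma|>h(x)$ for all $x\le n$, and $\sigma$ meets $\varphi(M,y)$ for every $y\le n$ for which that set is dense. Then $D'$ is $0$-definable and dense. The fact that $X\rs n_{D'}\in D'$, for all choices of $D,h,\varphi$, shows that $K$ is an elementary cut and that $X\cap K$ is generic in it. Since $X$ is not generic in $\M$, we have $K\ne M$, and (3) fails.
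\end{proof}

In particular, a model that is conservative over all its cuts is generic-free. The next proof uses the same extension of coded generics that Abdul-Quader and Kossak \cite[Section 2]{ak} use to build neutral sets.

\begin{lem}\label{necessary}
Every Enayat model is generic-free.
\end{lem}

\begin{proof}
Suppose $\M$ is countable, $\K\pend\M$, and $p\rs K$ is generic in $\K$. Extend $p$ to a generic class $X$ of $\M$. For each formula of the expanded language the forcing relation is $0$-definable, and the formula holds in a generic expansion exactly when an initial segment of the generic forces it \cite[Section 6.2]{ks}. Hence $(\K,X\cap K)\prec(\M,X)$. So $X$ is an undefinable class and $(\M,X)$ is not pointwise definable.
\end{proof}

\section{Enayat Models With Prescribed Coded Sets}\label{coded}

We first weaken the hypothesis of \cite[Theorem 3.2]{aq}.

\begin{defn}
An extension $\K\pend\M$ is \emph{nearly conservative} if every string $p\in M\setminus K$ with $p\rs K\notin\Def(\K)$ meets some $0$-definable set that $p\rs K$ does not meet.
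\end{defn}

Conservative extensions satisfy this vacuously.

\begin{thm}\label{nearly}
Let $\M$ be countable and non-prime, with no proper cofinal submodel. If $\M$ is nearly conservative over each of its proper elementary cuts, then $\M$ is Enayat.
\end{thm}

\begin{proof}
Let $X$ be an undefinable class. The elements definable in $(\M,X)$ form a submodel $C$. Let $\K$ be the elementary cut in which $C$ is cofinal. It suffices to show that $K=M$, so suppose otherwise.

If $X\cap K\notin\Def(\K)$, then $X$ meets a $0$-definable set $D$ that $X\cap K$ does not meet. The least $n$ with $X\rs n\in D$ belongs to $C\setminus K$, a contradiction.

If $X\cap K=\varphi(K,b)$, we argue as in \cite[Lemma 3.1]{aq}. Take $c\in C$ above $b$. By collection in $\M$, there is a bound below which any two distinct sets $\varphi(M,y)$ with $y<c$ already differ. Since $X$ is none of these sets, some $X\rs n$ is an initial segment of none of them. The least such $n$ again belongs to $C\setminus K$.
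\end{proof}

The next lemma is a theorem scheme of $\PA$. A tree of strings is \emph{rich} if it has arbitrarily long \emph{splitting} nodes, that is, nodes both of whose immediate successors are in the tree.

\begin{lem}\label{decode}
Let $(T_i)$ be a $0$-definable family of trees of strings. There is a $0$-definable, $\subseteq$-preserving map $\Psi$ on strings such that, whenever $T_i$ is rich, $\Psi[T_i]$ contains all extensions of some string.
\end{lem}

\begin{proof}
Let $I$ be the set of $i$ for which $T_i$ is rich. For $i\in I$, consider the nodes of $T_i$ having arbitrarily long splitting extensions. Each has an immediate successor of the same kind. Let $P_i$ be the leftmost path through these nodes. The set $E_i$ of all $n$ such that $P_i\rs n$ splits in $T_i$ is unbounded, since otherwise $T_i$ would be a chain above some $P_i\rs n$.

Define a function $\lambda$ that takes every string as a value unboundedly often on each $E_i$. To do so, list all triples $(i,v,m)$ with $i\in I$, and for each in turn put $\lambda(n)=v$ for a new $n\in E_i$ above $m$. Let $\lambda$ be the empty string elsewhere.

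Let $o(\rho)$ be the least $i\in I$ with $\rho\subseteq P_i$, or $\infty$ if there is none. Put $\Psi(\emptyset)=\emptyset$ and
\[
\Psi(\rho\cat\varepsilon)=
\begin{cases}
\Psi(\rho)&\text{if }o(\rho\cat\varepsilon)=o(\rho),\\
\Psi(\rho)\cat\lambda(|\rho|)&\text{otherwise.}
\end{cases}
\]
Fix $i\in I$, and let $j\in I$ be least with $P_j=P_i$. For all large $n$ we have $o(P_i\rs n)=j$, so $\Psi(P_i\rs n)$ is a fixed string $r$. For large $n\in E_i$, the immediate successor $\rho$ of $P_i\rs n$ that leaves $P_i$ is in $T_i$, and $o(\rho)\ne j$. Thus $\Psi(\rho)=r\cat\lambda(n)$, and every extension of $r$ arises in this way.
\end{proof}

Schmerl \cite[Theorem 5]{schmerl} proved that, for countable $\K$, a family $\X$ is $\Cod(\N/\K)$ for some countable $\N\succ_{\mathrm{end}}\K$ if and only if $\X$ is countable, $\Def(\K)\subseteq\X$ and $(\K,\X)\models\mathsf{WKL}_0^*$. He also showed that $\N$ can then be taken superminimal. The following theorem says when it can be taken Enayat. Requirements (R1) and (R2) in the proof reproduce Schmerl's superminimal extension, and the new requirement is (R3).

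\begin{thm}\label{main}
Let $\K\pend\N$ be countable, and let $\X=\Cod(\N/\K)$. The following are equivalent.
\begin{enumerate}
\item No member of $\X$ is $\emptyset$-generic in $\K$.
\item $\K$ has an Enayat end extension $\M$ with $\Cod(\M/\K)=\X$.
\item $\K$ has a superminimal, nearly conservative, Enayat end extension $\M$ with $\Cod(\M/\K)=\X$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2). A string coding a $\emptyset$-generic class is $\emptyset$-generic, so (2) implies (1) by Lemma \ref{necessary}. Assume (1).

A \emph{condition} is a pair $(\Delta,c)$, where $\Delta$ is a nonempty finite set of parameter-free formulas $\varphi(u,x)$ and $c\in N\setminus K$. A condition $(\Delta',c')$ \emph{extends} $(\Delta,c)$ if $\Delta\subseteq\Delta'$ and
\[
\N\models\varphi(k,c)\leftrightarrow\varphi(k,c')\qquad(\varphi\in\Delta,\ k\in K).
\]
A sequence of successively extending conditions in which every formula eventually appears determines a complete type over $\K$. Let $a$ realize it, and let $\M$ be generated by $K\cup\{a\}$. Any finitely many formulas have the same instances over $K$ at $a$ as they do at some $c\in N\setminus K$. It follows that $\K\pend\M$ and $\Cod(\M/\K)\subseteq\X$.

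We show that every condition can be extended so as to ensure any one of the following countably many requirements.
\begin{enumerate}[(R1)]
\item For $A\in\X$: the set $A$ is coded in $\M$.
\item For a Skolem term $t$ and $k\in K$: either $t(a)\in K$, or $a,k\in\scl(t(a))$.
\item For a Skolem term $t$: if $t(a)\notin K$, then either $t(a)$ is an initial segment of a set definable with parameters from $K$, or $t(a)$ meets a $0$-definable set that $t(a)\rs K$ does not meet.
\end{enumerate}

Given $(\Delta,c)$ with $\Delta=\{\varphi_0,\dots,\varphi_{d-1}\}$, let $\tau(x)$ be the string of length $x$ whose digit in position $du+i$ is the truth value of $\varphi_i(u,x)$. Put $S_\sigma=\{x:\sigma\subseteq\tau(x)\}$. If $\sigma\subseteq\tau(c)$ and $|\sigma|>K$, then $(\Delta,c')$ extends $(\Delta,c)$ for every $c'\in S_\sigma$. By overspill, a property definable in $\N$ that holds of all $\tau(c)\rs k$, for $k\in K$, holds of some such $\sigma$.

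In (R2) and (R3), if $t(c)\in K$ we just add the formula $t(x)=u$ to $\Delta$. So we assume $t(c)>K$.

\emph{Requirements (R1) and (R2).} For $k\in K$, the term $t$ is unbounded on $S_{\tau(c)\rs k}$, since a bound could be found in $K$. So $t$ is unbounded on $S_\sigma$ for some $\sigma\subseteq\tau(c)$ of length above $K$.

Run through all pairs $(\sigma',y)$ for which $t$ is unbounded on $S_{\sigma'}$. Let $e(\sigma',y)$ be the least element of $S_{\sigma'}$ at which $t$ exceeds its values at all the elements chosen earlier. Then $e$ is $0$-definable and $t\circ e$ is one-to-one. Hence there are Skolem terms $g,h$ such that, for every $y\in N$, the element $c'=e(\sigma,y)$ satisfies $g(t(c'))=y$ and $h(t(c'))=c'$.

For (R2), take $y=k$, pass to $c'$, and add the formulas $g(t(x))=u$ and $h(t(x))=x$. For (R1), let $t$ be the identity and let $y$ code $A$. Pass to $c'$ and add the formula ``the $u$-th digit of $g(x)$ is $1$''.

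\emph{Requirement (R3).} If $t(c)$ is an initial segment of $\theta(N,k)$ for some formula $\theta$ and $k\in K$, add the formula ``$t(x)$ is an initial segment of the set defined by $\theta(\cdot,u)$''. Suppose there are no such $\theta$ and $k$. Let $B=t(c)\rs K$. By enlarging $\Delta$, we may assume that $t(c')>K$ and $t(c')\rs K=B$ in every extension of the condition. With $\tau$ and $S_\sigma$ defined from the enlarged $\Delta$, put
\[
T_\sigma=\{\rho:\rho\subseteq t(x)\text{ for some }x\in S_\sigma\}.
\]
If $\sigma=\tau(c)\rs k$ with $k\in K$, then $T_\sigma$ is rich. Otherwise, there would be $l\in K$ such that the nodes of $T_\sigma$ extending $B\rs l$ form a chain. This chain is definable with parameters from $K$ and contains $t(c)$, contrary to our supposition.

Apply Lemma \ref{decode} to the family $(T_\sigma)$ to get $\Psi$. Pad $\Psi(t(c))$ with zeros, and let $A\in\X$ be its restriction to $K$. Every $\Psi(B\rs k)$, for $k\in K$, is an initial segment of $A$. By (1), there is a $0$-definable dense set $D_0$ that $A$ does not meet. So $B$ does not meet the $0$-definable set
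\[
D=\{\rho:\Psi(\rho)\text{ meets }D_0\}.
\]
On the other hand, every rich $T_\sigma$ contains an element of $D$, because $D_0$ is dense. By overspill, there are $\sigma\subseteq\tau(c)$ of length above $K$ and $c'\in S_\sigma$ such that $t(c')$ meets $D$. Pass to $c'$ and add the formula ``$t(x)$ meets $D$''.

\medskip
Now build $\M$ meeting all the requirements. By (R1), $\Cod(\M/\K)=\X$. By (R2) for the identity term, $\M=\scl(a)$. Then (R2) shows that the extension is superminimal, and (R3) that it is nearly conservative.

Let $X$ be an undefinable class of $\M$. At most one subset of $M$ that is definable with parameters from $K$ agrees with $X$ on $K$, and $X$ differs from it somewhere. So some initial segment of $X$, of length above $K$, is an initial segment of no such set. By (R3), $X$ meets a $0$-definable set $D$ that $X\cap K$ does not meet. The least $n$ with $X\rs n\in D$ is definable in $(\M,X)$ and lies outside $K$, so it generates $\M$. Thus $\M$ is Enayat.
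\end{proof}

When $\K$ is prime, the model in (3) satisfies the hypotheses of Theorem \ref{nearly}. So over a prime model those hypotheses allow every family of coded sets that an Enayat end extension can have.

\begin{cor}\label{submodels}
For countable $\K\models\PA$, the following are equivalent.
\begin{enumerate}
\item $\K$ is generic-free.
\item $\K$ has a superminimal conservative extension that is Enayat.
\item $\K$ is an elementary submodel of an Enayat model.
\end{enumerate}
\end{cor}

\begin{proof}
For (1)$\Rightarrow$(2), let $\N$ be a countable conservative end extension of $\K$ \cite[Corollary 2.2.12]{ks}, and apply Lemma \ref{free} and Theorem \ref{main}. Trivially (2)$\Rightarrow$(3). Submodels of generic-free models are generic-free, so (3)$\Rightarrow$(1) by Lemma \ref{necessary}.
\end{proof}

\begin{cor}
A countable Scott set is the standard system of an Enayat model of $\TA$ if and only if it contains every arithmetic set and no arithmetically generic set.
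\end{cor}

\begin{proof}
Combine Schmerl's theorem with Theorem \ref{main} for $\K=\mathbb N$.
\end{proof}

\begin{cor}\label{lattices}
Let $T$ be a completion of $\PA$ and $L$ a lattice with a top element. Then $L\oplus\mathbf 2$ is the substructure lattice of an Enayat model of $T$ if and only if $L$ is the substructure lattice of a countable generic-free model of $T$.
\end{cor}

\begin{proof}
If $\M$ is Enayat with lattice $L\oplus\mathbf 2$, then its largest proper submodel is generic-free and has lattice $L$. The converse follows from Corollary \ref{submodels}(2).
\end{proof}

\section{The Complexity of the Class of Enayat Models}\label{complexity}

We now have two necessary conditions for being Enayat: being generic-free, and having no proper cofinal submodel. They are not jointly sufficient, and no Borel condition can be added to make them so.

\begin{thm}\label{complete}
Let $T$ be a completion of $\PA$ with prime model $\K$. There is a Borel map $R\mapsto\M_R$, from nonempty trees $R\subseteq\omega^{<\omega}$ to countable models of $T$, such that:
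\begin{enumerate}
\item $\M_R$ is a generic-free, nonconservative, minimal end extension of $\K$;
\item $\M_R$ is Enayat if and only if $R$ has no infinite branch.
\end{enumerate}
\end{thm}

The proof adapts the fusion method of Sacks \cite{sacks}, whose arithmetic form appears in \cite[Chapter 6]{ks}, to trees with wide branching. Until the proof of the theorem itself we reason inside $\K$. Sets and choices are definable, and ``finite'' means $\K$-finite.

Let $U_0$ be the tree of finite sequences $u$ with $u(i)\le i+1$ for all $i<|u|$. We code these \emph{nodes} so that a node is at least as large as its length. A \emph{path} is a chain of nodes, of unbounded length, that is closed under initial segments. Paths need not be definable, but they are always classes.

\begin{defn}
Let $F\subseteq\omega^{<\omega}$ be a nonempty standard finite tree. An \emph{$F$-frame} consists of a nonempty subtree $U\subseteq U_0$, a set $S\subseteq U$, and functions $f_\nu:S\to U$ for $\nu\in F$, with the following properties.
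\begin{enumerate}[(F1)]
\item $f_\emptyset(s)=s$. The nodes $f_{\nu\cat i}(s)$, for the various $\nu\cat i\in F$, extend distinct immediate successors of $f_\nu(s)$.
\item $S$ is dense above the root, in the following sense. The \emph{width} $\wd(s)$ is the least number of immediate successors in $U$ of any $f_\nu(s)$. A set $W\subseteq S$ is \emph{dense above} $u\in U$ if, for all $v\supseteq u$ in $U$ and all $k$, some $s\in W$ has $s\supseteq v$ and $\wd(s)\ge k$.
\end{enumerate}
A frame is \emph{refined} by shrinking $U$ and $S$, restricting the $f_\nu$, and possibly enlarging $F$.
\end{defn}

Call $W$ \emph{sparse above} $u$ if it is dense above no extension of $u$. Finite sets are sparse. A finite union of uniformly definable sparse sets is sparse: extend $v$ and increase $k$ to avoid the sets one after another. Removing a sparse set from a dense set leaves a dense set. In particular, if a set dense above $u$ is cut into finitely many pieces, then one piece is dense above some extension of $u$.

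An \emph{exit} of $s\in S$ is an immediate successor of some $f_\nu(s)$ that is not an initial segment of any $f_\mu(s)$. The exits of $s$ form a finite antichain.

A \emph{fusion} builds finite antichains $L_0,L_1,\ldots$ in $U$, each arranged as a queue, where $L_0$ is a singleton. Step $j$ has three parts.
\begin{itemize}
\item Choose $s_j\in S$ extending the head $u_j$ of $L_j$.
\item Remove $u_j$ and put the exits of $s_j$ at the back of the queue. Some exits may be discarded, but $s_j$ must be wide enough that each $f_\nu(s_j)$ retains more than $j$ immediate successors.
\item Replace each member of the queue by a proper extension in $U$. The result is $L_{j+1}$.
\end{itemize}
Let $U'$ consist of the initial segments of members of the $L_j$, and let $S'$ be the set of the $s_j$. Every member of a queue has an extension that later reaches the head, so $U'$ and $S'$ give a refinement. Members of $L_j$ have length at least $j$, every node of $U'$ is comparable with a member of $L_j$, and $s_i$ extends a member of $L_j$ whenever $i\ge j$.

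In some fusions each member $v$ of the queue carries a \emph{reservoir} $W_v\subseteq S$, dense above $v$ and taken from a uniformly definable family. We then choose $s_j\in W_{u_j}$, let its exits inherit $W_{u_j}$, and allow reservoirs to shrink when nodes are extended. If $i\ge j$ and $s_i\supseteq v\in L_j$, then $s_i\in W_v$.

\begin{lem}\label{refine}
Given an $F$-frame, a Skolem term $t$, a definable set $Y$ and a formula $\theta(v,y)$, each of the following can be achieved by a refinement with the same $F$.
\begin{enumerate}[(a)]
\item The term $t$ is constant or one-to-one on $S'$.
\item Either $t$ is constant on $S'$, or else, whenever $s\in S'$ and $t(s)\in U'$, we have $t(s)\subseteq f_\nu(s)$ for some $\nu\in F$.
\item $Y$ is not a path through $U'$.
\item The refinement comes from a fusion in which, for every $y$, each member of $L_{y+1}$ either has an initial segment $v$ with $\theta(v,y)$, or is comparable with no such $v\in U$.
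\item The refinement comes from a fusion in which each $v\in L_j$ has a string $\rho(j,v)$ of length at least $j$ as its \emph{label}, and:
\begin{enumerate}[(i)]
\item for $i\ge j$ and $v\in L_j$, the label $\rho(j,v)$ is extended by $\rho(i,v')$ if $v\subseteq v'\in L_i$, and by $t(s_i)\cat000\cdots$ if $v\subseteq s_i$;
\item either all labels are comparable, or distinct members of each $L_j$ have incomparable labels;
\item the strings that are not initial segments of labels form a dense set.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
(a) If a fiber of $t$ is dense above some node, start a fusion there and choose all the $s_j$ from that fiber. Otherwise all fibers are sparse, and we can choose each $s_j$ so that $t(s_j)$ is new.

(b) By (a), we may assume that $t$ is one-to-one on $S$. At step $j$, first fix two incomparable proper extensions of each member $v\ne u_j$ of $L_j$. Choose $s_j$ so that $t(s_j)$ is either outside $U$ or longer than all these nodes. This excludes only finitely many choices.

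Suppose $t(s_j)\in U$. Discard the exit that is an initial segment of $t(s_j)$, if there is one. Replace each $v$ by one of its two chosen extensions that is incomparable with $t(s_j)$. If $t(s_j)\in U'$, then it is comparable with a member of $L_{j+1}$, and therefore with a retained exit. It must be a proper initial segment of that exit, so $t(s_j)\subseteq f_\nu(s_j)$ for some $\nu$.

(c) If $Y$ is a path, some node of $U$ lies outside $Y$. Start a fusion at that node.

(d) At step $y$, extend each member of the queue past a node $v\in U$ with $\theta(v,y)$ whenever this is possible.

(e) Let $W_\rho=\{s\in S:\rho\subseteq t(s)\cat000\cdots\}$, and call $(v,\rho)$ \emph{good} if $W_\rho$ is dense above $v$. Every good pair has a good extension that is proper in both coordinates, since $W_\rho$ is the union of $W_{\rho\cat0}$ and $W_{\rho\cat1}$. We perform a fusion with good pairs, using $W_\rho$ as the reservoir of a node labelled $\rho$ and lengthening all labels at each step. This gives (i).

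If there is a good pair all of whose good extensions have comparable labels, start with that pair. Then (ii) and (iii) are clear.

Otherwise, any two good pairs can be extended to have incomparable labels. Indeed, take two extensions of the first pair with incomparable labels, and extend the second pair until its label is longer than both. So at each step we can make the labels in the queue pairwise incomparable, which gives (ii), and then lengthen each once more. If $\rho$ is a label just before this last lengthening, then one of $\rho\cat0$ and $\rho\cat1$ is incomparable with every label on $L_{j+1}$. That string is an initial segment of no label at any step. Every label is extended by such a $\rho$, so (iii) follows.
\end{proof}

\begin{lem}\label{add}
Given an $F$-frame, a Skolem term $t$, and $\mu=\nu\cat i\notin F$ with $\nu\in F$, there is a refinement to an $(F\cup\{\mu\})$-frame in which $|f_\mu(s)|>t(s)$ for all $s$.
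\end{lem}

\begin{proof}
Keep $U$, and keep those $s\in S$ with $\wd(s)>|F|$. For such $s$, some immediate successor of $f_\nu(s)$ is an exit. By (F2), this exit has an extension of length greater than $t(s)$ with at least $\wd(s)$ immediate successors. Let $f_\mu(s)$ be the least such node. Widths are unchanged, so (F2) still holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
List $\omega^{<\omega}$ as $\nu_0,\nu_1,\ldots$, with every sequence appearing after its proper initial segments. List the unary Skolem terms as $t_1,t_2,\ldots$. Finally, list all the tasks in Lemma \ref{refine}, for all $t$, $Y$ and $\theta$. There are countably many, and none needs parameters, since $\K$ is prime.

Start with the $\{\emptyset\}$-frame in which $U=S=U_0$. At stage $n\ge1$, carry out the $n$-th task. Then, if $\nu_n\in R$, add $\nu_n$ by Lemma \ref{add}, using the term $t_{|\nu_n|}$. Let $U_n$ and $S_n$ be the resulting sets.

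By Lemma \ref{refine}(a) for characteristic functions, the formulas $x\in S_n$ generate a complete type $p_R$. Let $a$ realize it, and put $\M=\M_R=\scl(a)$. If we always choose the suitable refinement whose definition has the least G\"odel number, then $S_n$ depends only on $R\cap\{\nu_0,\dots,\nu_n\}$. Thus $R\mapsto p_R$ is continuous. Presenting $\M_R$ as the set of Skolem terms modulo $p_R$ makes $R\mapsto\M_R$ Borel.

\emph{Proof of (1).} By (a), each $t(a)$ either lies in $K$, or lies above $K$ and generates $\M$. Also $a>K$, since each $S_n$ is unbounded. So $\M$ is a minimal end extension of $\K$, and $|a|>K$.

Let $A$ be the set of initial segments of $a$ that lie in $K$. It is coded in $\M$ and is a path through every $U_n$. By (c) it is undefinable, so the extension is not conservative.

Every coded set has the form $t(a)\rs K$. Consider the fusion given by (e) for $t$. In $\M$ we have $a=s_i$ for some $i>K$. Hence, for each $j\in K$, the node $a$ extends some $v\in L_j$, and $\rho(j,v)\subseteq t(a)\rs K$. By (iii), $t(a)\rs K$ is not generic. Since $\K$ is the only proper elementary cut, $\M$ is generic-free by Lemma \ref{free}.

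\emph{Proof of (2).} Let $G=\bigcap_nU_n^{\M}$, and let $b_\nu=f_\nu(a)$ for $\nu\in R$. Each $b_\nu$ belongs to $G$. By (b), every node of $G\setminus K$ is an initial segment of some $b_\nu$. We prove three claims.

\smallskip
\emph{Claim 1. $R$ has an infinite branch if and only if $G$ contains a path of $\M$.}

If $\beta$ is a branch of $R$, then the nodes $b_{\beta\rs n}$ form a chain with $|b_{\beta\rs n}|>t_n(a)$ for $n\ge1$. Their initial segments form a path in $G$.

Conversely, let $P\subseteq G$ be a path. A node of $P$ longer than $a$ lies below some $b_\mu$, so $b_\emptyset=a\in P$. Suppose $b_\nu\in P$. Every node of $P$ properly extending $b_\nu$ lies below some $b_\mu$. By (F1), this $\mu$ extends some $\nu\cat i$, and $i$ is determined by the immediate successor of $b_\nu$ on $P$. Taking the node of $P$ long enough gives $b_{\nu\cat i}\in P$. Iterating, we obtain an infinite branch of $R$.

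\smallskip
\emph{Claim 2. If $P\subseteq G$ is a path, then $\M$ is not Enayat.}

We have just seen that $a\in P$, so $P\cap K=A$. We show by induction that every formula $\psi(y)$ with a new predicate $Z$ is equivalent, in both $(\K,A)$ and $(\M,P)$, to a single formula
\[
\exists v\in Z\;\theta(v,y)
\]
with $\theta$ arithmetic. Here $y$ codes the tuple of free variables. Atomic formulas, disjunction and existential quantification are immediate.

For negation, take the fusion given by (d) for $\theta$. Each of the two paths contains exactly one member of $L_{y+1}$. So $\neg\exists v\in Z\,\theta(v,y)$ is equivalent to the statement that some $v\in Z$ belongs to $L_{y+1}$ and has no initial segment satisfying $\theta(\cdot,y)$. This has the required form.

Formulas of this form persist from $(\K,A)$ to $(\M,P)$, so $(\K,A)\prec(\M,P)$. Since $A$ is undefinable, so is the class $P$, and $(\M,P)$ is not pointwise definable.

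\smallskip
\emph{Claim 3. If $\M$ is not Enayat, then $G$ contains a path.}

Let $X$ be an undefinable class such that $(\M,X)$ is not pointwise definable. By minimality, its definable elements are exactly those of $K$. Therefore a class that is $0$-definable in $(\M,X)$ and disjoint from $K$ is empty, since it can have no least element.

Choose $t$ with $t(a)=X\rs a$, and take the fusion given by (e) for $t$. The set of $j$ such that $X$ extends no label on $L_j$ is a class, and is $0$-definable in $(\M,X)$. By the proof of (1), it is disjoint from $K$. So it is empty.

The labels cannot all be comparable, or else $X$ would be their union and hence definable. So for each $j\in M$ there is a unique $v_j\in L_j$ with $\rho(j,v_j)\subseteq X$. By (i) and uniqueness, the $v_j$ form a chain, and $v_j\subseteq a$ for $j\in K$. For each standard $n$, the class $\{j:v_j\notin U_n\}$ is $0$-definable in $(\M,X)$ and disjoint from $K$, so it too is empty. Thus the initial segments of the $v_j$ form a path in $G$.

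\smallskip
The three claims together give (2).
\end{proof}

Taking $R=\{\emptyset\}$ answers Problem 1 of \cite{aq}.

\begin{cor}
Every completion of $\PA$ has an Enayat model that is a nonconservative minimal end extension of its prime model.
\end{cor}

\begin{cor}\label{notborel}
For each completion $T$ of $\PA$, the set of Enayat models of $T$ with universe $\omega$ is complete coanalytic under Borel reductions. No sentence of $L_{\omega_1\omega}$ defines the Enayat models, even among the generic-free minimal end extensions of the prime model of $T$.
\end{cor}

\begin{proof}
The definition of an Enayat model is $\Pi^1_1$. The well-founded trees form a complete coanalytic set, which is not Borel, while sentences of $L_{\omega_1\omega}$ define Borel sets \cite{kechris}. Apply Theorem \ref{complete}.
\end{proof}

Nor is being Enayat determined by the theory, the substructure lattice and the coded sets together.

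\begin{cor}
Every prime model $\K$ has minimal end extensions $\M$ and $\M'$ with $\Cod(\M/\K)=\Cod(\M'/\K)$, such that $\M'$ is Enayat and $\M$ is not.
\end{cor}

\begin{proof}
Let $\M=\M_R$, where $R$ has an infinite branch. Since $\M$ is generic-free, Theorem \ref{main} supplies $\M'$.
\end{proof}

\section{The Pentagon Over True Arithmetic}\label{pentagon}

Wilkie \cite{wilkie} showed that every countable model has an end extension with interstructure lattice $\mathbf N_5$. To apply Corollary \ref{lattices}, we need a generic-free extension of $\mathbb N$ of this kind.

\begin{thm}\label{pent}
There is an Enayat model $\M\models\TA$ with $\Lt(\M)\cong\mathbf N_5\oplus\mathbf 2$.
\end{thm}

We work in $\mathbb N$ with $\{\emptyset\}$-frames $(U,S)$. The exits of $y\in S$ are now all its immediate successors in $U$. For an exit $z$, let $z^-\in S$ be its immediate predecessor. Put
\[
\Pi(U,S)=\{(z,x):z\text{ is an exit},\ x\in S,\ z\subseteq x\}.
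\]
This set shrinks under refinement. Two functions are \emph{equivalent} on a set if they induce the same partition of it.

\begin{lem}\label{canon}
Let $(U,S)$ be a frame and $g$ a definable function on $\Pi(U,S)$.
\begin{enumerate}[(a)]
\item If $g(z,x)$ depends only on $z$, then on some refinement $g$ is equivalent to $0$, $z^-$ or $z$.
\item There is a fusion that discards no exits and definably divides its exits into \emph{fixed} and \emph{free} ones, as follows. If $z$ is fixed, then $g(z,x)$ does not depend on $x$. If $z$ and $z'$ are free and $g(z,x)=g(z',x')$, then $x=x'$. An exit $z$ is fixed whenever $g(z,\cdot)$ has finite range.
\item On some refinement, $g$ is equivalent to one of $0$, $z^-$, $z$, $x$ and $(z,x)$.
\item On some refinement, there is a definable dense set of strings that no value of $g$ meets.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each $y\in S$ has a set $Z_y$ of at least $\sqrt{\wd(y)}$ exits on which $g$ is constant or one-to-one. The $y$'s of one of these two kinds are dense above some node, and we start a fusion there using only that kind. In the constant case, retain the exits in $Z_{s_j}$. Then $g$ becomes a function of $z^-$, and Lemma \ref{refine}(a) applies. In the other case, choose $s_j$ so wide that more than $j$ exits in $Z_{s_j}$ have new values, and retain these. Then $g$ is equivalent to $z$.

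(b) Use reservoirs. Suppose a new exit $z$ inherits $W$. If a fiber of $g(z,\cdot)$ in $W$ is dense above some extension of $z$, pass to that extension, take the fiber as its reservoir, and call $z$ fixed. This always happens when $g(z,\cdot)$ has finite range. Otherwise call $z$ free. All fibers of $g(z,\cdot)$ in $W$ are then sparse above $z$. So at step $j$ we can choose $s_j$ such that, for every free $z\subseteq u_j$, the value $g(z,s_j)$ differs from all values $g(z',s_i)$ with $i<j$.

(c) Apply (b). A two-valued function can be equivalent to neither $z^-$ nor $z$. So by (a) we may assume that all exits are fixed or all are free. In the first case (a) finishes the proof.

In the second case, $g(z,x)$ determines $x$. Let $e(z',x)$ be the set of exits $z\subsetneq z'$ with $g(z,x)=g(z',x)$. Each $e(z',\cdot)$ has finite range, so by (b) we may assume that $e$ depends only on $z'$. Perform a further fusion, choosing $s_j$ so wide that more than $j$ of its exits $z'$ give the same intersection of $e(z')$ with the set of previously retained exits. Retain only these $z'$.

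Now, for $z\subsetneq z'\subseteq x$, the truth value of $g(z,x)=g(z',x)$ depends only on the pair $(z,(z')^-)$, which lies in $\Pi$. By (b) and (a), this two-valued function on $\Pi$ can be made constant. If its value is ``true'', then $g$ is equivalent to $x$. Otherwise $g$ is equivalent to $(z,x)$.

(d) Pad the values of $g$ with zeros. After any fusion, widths tend to infinity on $S$, and so does $d(y)=\lfloor\frac12\log_2\wd(y)\rfloor$. By (b), we may assume that $g(z,x)\rs d(z^-)$ depends only on $z$, without changing any widths. At least $\sqrt{\wd(y)}$ exits of $y$ share a value $h(y)$ of this function. A fusion retaining only those exits gives a frame on which
\[
h(z^-)\subseteq g(z,x),\qquad\text{and } |h(y)|\text{ tends to infinity on }S.
\]

Perform one more fusion, with reservoirs. Suppose that at step $j$, once the exits of $s_j$ have been added, the queue has $n$ members. Let $q$ be the number of pairs $(z,s_i)$ with $i\le j$ and $z\subseteq s_i$ a retained exit. Choose $m$ with $2^{m-j}>q+n(j+2)$.

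Each member $v$ of the queue extends at most $j+1$ retained exits. Extend $v$ and shrink $W_v$ so that, as $x$ ranges over $W_v$, we have $|h(x)|\ge m$, the string $h(x)\rs m$ is constant, and $g(z,x)\rs m$ is constant for each of these exits $z$.

We count the strings $g(z,x)\rs m$ in the resulting frame. Pairs in which $x$ was chosen by step $j$ contribute at most $q$. Pairs in which $z^-$ was chosen by step $j$, but $x$ later, contribute at most $n(j+1)$. Pairs in which $z^-$ was chosen later contribute at most $n$. The total is less than $2^{m-j}$. Hence every string of length $j$ has an extension that is an initial segment of no value of $g$. The strings with this property form the required dense set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pent}]
Build successive refinements $(U_n,S_n)$, applying Lemma \ref{canon}(c) and (d) to every definable $g$. By (c) for characteristic functions, the sets $\Pi(U_n,S_n)$ generate a complete type. Let $(z,x)$ realize it, and let $y=z^-$ and $\N=\scl(z,x)$. By (d), $\N$ is generic-free. By (c), every finitely generated submodel, and hence every submodel, is one of
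\[
\mathbb N,\quad\scl(y),\quad\scl(z),\quad\scl(x),\quad\N.
\]

Each $\Pi(U_n,S_n)$ contains two pairs with the same $y$ and different $z$, two with the same $z$ and different $x$, and two with the same $x$ and different $y$. An equation true of $(z,x)$ holds throughout some $\Pi(U_n,S_n)$. Therefore $z\notin\scl(y)$, $x\notin\scl(z)$ and $y\notin\scl(x)$.

It follows that $\mathbb N\prec\scl(y)\prec\scl(z)\prec\N$ is a strictly increasing chain, and that $\scl(x)$ is incomparable with both its middle terms. So $\Lt(\N)\cong\mathbf N_5$, and Corollary \ref{lattices} applies.
\end{proof}

\section{Open Problems}\label{opens}

Question 1 of \cite{aq} asks for all finite substructure lattices of Enayat models of $\TA$. We have not answered it in full. By Corollary \ref{lattices} and \cite[Corollary 2.2]{aq}, a positive answer to the following would reduce it to the ordinary lattice problem for $\TA$.

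\begin{prob}
If a finite lattice is the substructure lattice of a model of $\TA$, is it the substructure lattice of a generic-free model of $\TA$?
\end{prob}

Corollary \ref{notborel} shows that a characterization of the Enayat models cannot avoid a second-order quantifier. It may still be possible to restrict the range of that quantifier.

\begin{prob}
Suppose $\M$ is countable and non-prime, and $(\M,X)$ is pointwise definable for every undefinable \emph{inductive} $X$. Must $\M$ be Enayat?
\end{prob}

\end{document}
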